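\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\smallskip\noindent{\em #1}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Full}{\mathsf{Full}}
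\newcommand{\Step}{\mathsf{Step}}

\begin{document}

\title{The Decidability Frontier of Partial-observation Stochastic Parity Games With Finite-memory Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic games on finite graphs in which the players have partial observation and use finite-memory strategies.
Chatterjee, Doyen, Nain and Vardi proved that almost-sure and positive winning for parity objectives are EXPTIME-complete when player~2 has perfect observation, and left open the case where both players have partial observation.
We show that this case is undecidable.
For pure strategies this holds already for reachability objectives.
For randomized strategies it holds for almost-sure co-B\"uchi and positive B\"uchi objectives.
We then consider the remaining one-sided case, where player~1 has perfect observation and player~2 does not.
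For pure strategies, almost-sure co-B\"uchi and positive safety are undecidable even against a blind player~2.
For randomized strategies, in contrast, almost-sure winning is EXPTIME-complete for all parity objectives, and exponential memory suffices.
\end{abstract}

\section{Introduction}

\noindent{\em Games on graphs.}
A reactive system that faces an environment and random events can be modeled as a game of infinite duration on a finite graph.
Player~1 is the system, player~2 is the environment, and a correct controller is a winning strategy of player~1.
A realistic model must allow for hidden information~\cite{Reif84}, and not only on the side of the system: the environment is often just another component with limited sensors.

\para{Partial-observation stochastic games.}
In each round the two players choose actions, the next state is drawn at random, and each player receives an observation.
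A game is \emph{one-sided} if one of the players observes everything.
In a general, \emph{two-sided}, game neither does.

\para{Objectives and qualitative analysis.}
We consider parity objectives, which capture the $\omega$-regular specifications, and their subclasses of reachability, safety, B\"uchi and co-B\"uchi objectives.
Qualitative analysis asks whether player~1 can satisfy the objective with probability~1 (\emph{almost-sure winning}) or with nonzero probability (\emph{positive winning}), whatever player~2 does.

\para{Previous results.}
With unrestricted memory, both questions are undecidable for parity objectives, even with a single blind player~\cite{BBG08}.
This motivates the restriction to finite memory.
Under this restriction both are EXPTIME-complete for partially observable Markov decision processes (POMDPs)~\cite{CCT13}.
When player~2 has perfect observation they were shown decidable in~\cite{NV13}, and Chatterjee, Doyen, Nain and Vardi~\cite{CDNV14} proved them EXPTIME-complete.
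Chatterjee and Doyen~\cite{CD14} extended decidability, with 2EXPTIME complexity, to games where player~2 is more informed than player~1.
For other information patterns, algorithms were known only for restricted objectives~\cite{BGG17,CD12}.

The two-sided problem with finite memory for both players is the open entry in the summary table of~\cite{CDNV14}.
For pure strategies even reachability objectives were open~\cite{CLS18}.
The almost-sure reachability problem for action-invisible randomized strategies, which is equivalent to the pure one~\cite{CD12}, is still listed as open in~\cite{LRAZK26}.

\para{Our contributions.}
We settle the two-sided problem, and we treat the one-sided case opposite to that of~\cite{CDNV14}.
Both players use finite memory in the following statements.
\begin{enumerate}
\item[(i)] For pure strategies, almost-sure co-B\"uchi and positive safety are undecidable even if player~1 has perfect observation and player~2 is blind (Theorem~\ref{thm:perfect}).
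\item[(ii)] For pure strategies in two-sided games, almost-sure and positive reachability are undecidable (Theorem~\ref{thm:reach}).
\item[(iii)] For randomized strategies in two-sided games, almost-sure co-B\"uchi and positive B\"uchi are undecidable (Theorem~\ref{thm:rand}).
\item[(iv)] For randomized strategies, if player~1 has perfect observation, then almost-sure parity is EXPTIME-complete. Whenever she does not win, a single finite-memory strategy of player~2 spoils all her strategies (Theorem~\ref{thm:exptime}).
\end{enumerate}
In cases (i)--(iii) no computable function bounds the memory that player~1 needs.

\para{Technical contribution.}
For (i) we count the pairs of a state and a memory value that the blind player considers possible.
A hidden random digit multiplies their number by five, and a forced guess divides it by five, so the exponent can store a counter.
For (ii) and (iii) player~2 writes two words and a hidden coin shows one of them to player~1.
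This forces her answers to describe an inductive invariant of a machine.
In (iii) the argument uses only the supports of her answers, so randomization does not help her.
For (iv) we give a recursive algorithm that removes two priorities at a time.
Each level applies a subset construction, but the observation classes of player~2 never grow, so the total cost is a single exponential.

\para{Related works.}
The counting view of pure strategies comes from the non-elementary memory bounds of~\cite{CD12}.
Similar token games appear in population control~\cite{BDGGG19} and for explorable automata~\cite{HIK26}.
Checking a counter with two opposite weights is an idea from energy games with imperfect information~\cite{DDGRT10}.
Showing consecutive configurations to observers who cannot compare them goes back to~\cite{PR79,PR90}, and regular inductive invariants are standard in regular model checking~\cite{BJNT00}.
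Our algorithm combines the recursion of Zielonka~\cite{Zie98}, nested restrictions on actions as in concurrent games~\cite{dAH00}, and the idea of Bertrand, Genest and Gimbert~\cite{BGG17} of guessing the belief of the opponent.
Positive safety was shown undecidable for pure strategies in~\cite{CLS18}, but that result needs infinite memory and concerns a blind player~1.

\para{Summary and discussion.}
Table~\ref{tab} collects the results.
For pure strategies, and for randomized strategies in two-sided games, it determines the decidability of all five classes of objectives in both winning modes.
The entries from~\cite{BGG17,CD12,Reif84} were proved for unrestricted memory.
They carry over because finite memory suffices there for both winning and spoiling.

Two one-sided entries for randomized strategies remain open, and we do not resolve them.
Our randomized strategies may update their memory at random and in private, which is the most general finite-memory model~\cite{MR22}.
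If the memory is instead a deterministic function of the observations, both entries with player~2 perfect are covered by~\cite{CDNV14}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Strategies & Observation & Almost-sure winning & Positive winning\\
\hline\hline
Pure & Player 2 perfect & Parity: EXPTIME-c.~\cite{CDNV14} & Parity: EXPTIME-c.~\cite{CDNV14}\\
\cline{2-4}
 & Player 1 perfect & B\"uchi: decidable~\cite{CD12} & Reachability: decidable~\cite{CD12}\\
 & & {\bf Co-B\"uchi: undecidable} & {\bf Safety: undecidable}\\
\cline{2-4}
 & Both partial & Safety: decidable~\cite{Reif84} & {\bf Reachability: undecidable}\\
 & & {\bf Reachability: undecidable} & {\bf Safety: undecidable}\\
\hline\hline
Randomized & Player 2 perfect & B\"uchi: decidable~\cite{BGG17} & {\bf Parity: EXPTIME-c.}\\
 & & Co-B\"uchi, parity: open & \\
\cline{2-4}
 & Player 1 perfect & {\bf Parity: EXPTIME-c.} & Co-B\"uchi: decidable~\cite{BGG17}\\
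 & & & B\"uchi, parity: open\\
\cline{2-4}
 & Both partial & B\"uchi: decidable~\cite{BGG17} & Co-B\"uchi: decidable~\cite{BGG17}\\
 & & {\bf Co-B\"uchi: undecidable} & {\bf B\"uchi: undecidable}\\
\hline
\end{tabular}
\caption{Qualitative analysis with finite memory for both players. Entries in bold are proved in this paper.}\label{tab}
\end{table}

\section{Partial-observation Stochastic Parity Games}\label{sec:defs}

In this section we fix the model and recall the facts used in the proofs.
We refer to player~1 as ``she'' and to player~2 as ``he''.

\subsection{Basic definitions}

\para{Games.}
Let $\dist(X)$ be the set of probability distributions on a finite set $X$.
A game $G$ has a finite set $S$ of states, finite action sets $A_1,A_2$, a transition function $\delta:S\times A_1\times A_2\to\dist(S)$, and observation functions $\obs_1:A_2\times S\to O_1$ and $\obs_2:A_1\times S\to O_2$.
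In state $s$ the players simultaneously choose actions $a$ and $b$, and the next state $s'$ is drawn from $\delta(s,a,b)$.
Player~1 then receives $\obs_1(b,s')$ and player~2 receives $\obs_2(a,s')$.

A player has \emph{perfect observation} if that player's observation function is injective, and is \emph{blind} if it is constant.
As in~\cite{CD12}, a perfect player thus sees the past actions of the opponent.
Storing the last actions in the state gives the usual model, where observations depend on states only.

\para{Finite-memory strategies.}
A (randomized) finite-memory strategy of player~$i$ consists of a finite set $M$, an initial distribution on $M$, a next-move function $\act:M\to A_i$, and an update function $\upd:M\times O_i\to\dist(M)$.
With memory $m$ the player plays $\act(m)$, and on observation $o$ draws the next memory from $\upd(m,o)$.
A random choice of action is a special case of a random update.
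The strategy is \emph{pure} if all these distributions are Dirac.
We write $\sigma[m]$ for the strategy $\sigma$ started with memory~$m$.

\para{Objectives.}
Given priorities $p:S\to\{0,\dots,d\}$, a play satisfies $\Parity(p)$ if the least priority that it visits infinitely often is even.
B\"uchi objectives use the priorities $\{0,1\}$ and co-B\"uchi objectives use $\{1,2\}$.
Reachability asks to visit a given set of states and safety asks to avoid it.
Making that set absorbing turns each of them into both a B\"uchi and a co-B\"uchi objective.

\para{Almost-sure and positive winning.}
Strategies $\sigma,\pi$ of the two players and an initial state $s$ define a probability measure $\Pr_s^{\sigma,\pi}$ on plays.
The strategy $\sigma$ is \emph{almost-sure} (resp.\ \emph{positive}) \emph{winning} from $s$ if the objective has probability~$1$ (resp.\ nonzero probability) against every finite-memory $\pi$.
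The decision problems ask whether player~1 has such a finite-memory strategy, either pure or randomized.

\para{Recurrent classes and restarts.}
Two finite-memory strategies induce a finite Markov chain on \emph{configurations} $(s,m,q)$, where $m$ and $q$ are the two memory values.
Almost surely the chain enters a recurrent class and visits all its configurations infinitely often.
Call a class \emph{even} or \emph{odd} according to its least priority.
Then the objective has probability~$1$ iff all reachable classes are even, and nonzero probability iff some reachable class is even.

A pair $(s,m)$ is \emph{reachable under} $\sigma$ if it has positive probability after some finite sequence of actions of player~2.
If $\sigma$ is almost-sure winning and $(s,m)$ is reachable, then $\sigma[m]$ is almost-sure winning from $s$, because player~2 can play that sequence before starting any other strategy.
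We call this the \emph{restart property}.

\begin{remark}[Pure and randomized strategies of player~2]\label{rem:pure}
It makes no difference whether player~2 may randomize.
Fix finite-memory strategies $\sigma$ and $\pi$.
Call a \emph{seed} a function that selects one element in the support of each update distribution of $\pi$.
An initial memory and an ultimately periodic sequence of seeds turn $\pi$ into a pure finite-memory strategy.

There is a finite seed word $\theta$ such that, from every reachable configuration, some path following $\theta$ visits a least-priority configuration of a recurrent class.
To build it, treat the configurations one at a time: follow any path along the word built so far, and append seeds that lead from its end to such a configuration.
Under any seed prefix followed by $\theta^\omega$, the play almost surely enters a recurrent class and visits its least priority infinitely often.
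If an odd class is reachable, choose the initial memory and the prefix so that it is entered with positive probability.
Thus if the objective has probability less than~$1$ (resp.\ equal to~$0$) against $\pi$, the same holds against a pure strategy.
\end{remark}

\subsection{Two-counter machines}

A machine $\K$ has counters $x_1,x_2$, initially zero, and a finite set of locations.
These include two halting locations $\acc$ and $\rej$ and a different initial location.
Every non-halting location carries one instruction.
An \emph{increment} of $x_i$ adds one to $x_i$ and moves to a given location.
A \emph{test} of $x_i$ moves to one location if $x_i=0$, and otherwise decrements $x_i$ and moves to another.
The machine \emph{accepts} or \emph{rejects} if its run reaches $\acc$ or $\rej$, respectively.

No decidable set contains all accepting machines and no rejecting machine.
This follows from the existence of recursively inseparable sets~\cite{Rog67} and the universality of two-counter machines~\cite{Min67}.
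So a problem is undecidable if there is a computable map to its instances that gives one answer on all accepting machines and the opposite answer on all rejecting machines.

\section{Pure Strategies When Player 1 Has Perfect Observation}\label{sec:perfect}

In this section player~1 has perfect observation and player~2 is blind.
Player~2 repeatedly simulates a machine $\K$, declaring the outcome of each test.
The pairs of a state and a memory value of player~1 that are possible at a given time form a population.
A truthful accepting simulation shrinks the population, whereas a lie allows player~1 to restore it.

\subsection{Reduction from two-counter machines}

\para{States and actions.}
Let $D=\{0,1,2,3,4\}$.
The game $G_\K$ has an absorbing state $\top$ and states $(\ell,r,c)$, where:
\begin{itemize}
\item the \emph{location} $\ell$ is $\hub$, $\reset$, or a location of $\K$;
\item the \emph{role} $r$ is $\live$, $\dead$, or one of four \emph{bets} $(i,\varepsilon)$ with $i\in\{1,2\}$ and $\varepsilon\in\{+1,-1\}$;
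\item $c\in D$ is a digit.
\end{itemize}
The initial state is $(\hub,\live,0)$.
Player~1 chooses $(f,a)\in\{0,1\}\times D$ and player~2 chooses $(z,b)\in\{0,1\}\times D$.

\para{Transitions.}
We use three operations.
A \emph{toss} draws the new digit $c$ uniformly from $D$; in rounds without a toss, $c$ is set to~$0$.
A \emph{match} changes the role to $\dead$ unless $a=b$.
To \emph{cash} a bet is to change the role to $\live$.
The role changes only where stated.
\begin{enumerate}
\item At $\hub$, an action with $z=1$ is a \emph{call}.
If the role is $\live$, the play moves to $\top$.
Otherwise it moves to $\reset$ with role $\live$ and a toss.
From $\reset$ it returns to $\hub$.
\item At $\hub$, an action with $z=0$ starts a \emph{simulation}, and the play moves to the initial location of $\K$.
A $\live$ role undergoes a match.
If it survives, it is replaced by a uniformly random bet.
\item At an instruction on $x_i$, the location is updated as in $\K$.
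At a test, the branch is the one declared by player~2: zero if $z=0$ and positive if $z=1$.
Only the bets on $x_i$ are affected, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Role & Increment & Declared zero & Declared positive\\
\hline
$(i,+1)$ & toss & cash if $f=1$ & match\\
$(i,-1)$ & match & no effect & toss, and cash if $f=1$\\
\hline
\end{tabular}
\end{center}
\item From $\acc$ the play returns to $\hub$, and a bet becomes $\dead$.
From $\rej$ it moves to $\top$.
\end{enumerate}
The objective is the co-B\"uchi condition that $\reset$ is visited finitely often.
Outside $\top$, the location depends only on the actions of player~2.

\para{The key lemma.}
We now relate the behavior of $\K$ to the game.

\begin{lemma}\label{lem:perfect}
The following hold in $G_\K$.
\begin{enumerate}
\item If $\K$ accepts, then for every pure finite-memory $\sigma$ there is a periodic action sequence of player~2 under which every play avoids $\top$ and visits $\reset$ infinitely often.
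\item If $\K$ rejects, then player~1 has a pure finite-memory strategy $\sigma$ such that, from every reachable pair and against every action sequence with infinitely many calls, $\top$ is reached with positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
Fix $\sigma$, and consider pairs of a state and a memory value of $\sigma$.
Since $\sigma$ is pure, a pair determines the action $(f,a)$.
Given the action of player~2, a pair has exactly one successor pair for each successor state.

Let player~2 perform one simulation with truthful declarations.
When the true counter values are $x_1,x_2$, give a pair the weight
\[
1 \text{ if its role is } \live,\qquad 0 \text{ if its role is } \dead,\qquad 5^{-\varepsilon x_i}\text{ if its role is }(i,\varepsilon).
\]
In each round, compare the weight of a pair with the total weight of its successors, averaged over the five choices of $b$.
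\begin{itemize}
\item At $\hub$, a $\live$ pair survives for exactly one $b$, and then has four successors of weight~$1$. The average is $4/5$.
\item A toss without cashing gives five successors, each with one fifth of the weight.
\item In a match of a bet, the pair survives for exactly one $b$, with five times the weight.
\item A bet $(i,+1)$ can be cashed only when $x_i=0$. Its weight is $1$ before and after.
\item A bet $(i,-1)$ can be cashed only when $x_i\ge1$. Its weight is at least $5$, and it has five successors of weight~$1$.
\item In all other cases the pair has one successor, of equal or smaller weight.
\end{itemize}
So, given any set of pairs, player~2 can choose $b$ in each round so that the total weight does not increase.
In the first round he can make it drop to at most $4/5$ of its value.
The simulation reaches $\acc$ and returns to $\hub$.
It therefore leaves at most $4/5$ times as many $\live$ pairs as there were at the start.

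Start with the finite set of \emph{all} $\live$ pairs at $\hub$ and repeat such simulations.
This gives a finite action word $\beta$, without calls, after which every one of these pairs has only $\dead$ descendants.
Let player~2 play $\beta$, then a call, then any action at $\reset$, and repeat this block forever.
Each block starts at a $\live$ pair at $\hub$, avoids $\top$, and visits $\reset$.
\end{proof}

\begin{proof}[Proof of part 2]
Let the run of $\K$ execute $T$ instructions, so its counters never exceed $T$.
Let $k=T+1$.

\para{The strategy.}
Player~1 remembers the current state and a \emph{buffer} holding the last $k$ digits tossed on entering $\reset$.
She also keeps a \emph{stack} of at most $k+T$ digits.
Both are initially $0^k$.
Whenever the play enters $\reset$, she updates the buffer and copies it to the stack.
During a simulation she follows the true run of $\K$, so she knows $x_1$ and $x_2$ until the first false declaration, which we call the \emph{lie}.

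From the first round of a simulation up to and including the round of the lie, she plays as follows.
\begin{itemize}
\item Her digit $a$ is the top of the stack (or $0$ if it is empty). She pops it after a match, and pushes $c$ after a toss.
\item She sets $f=1$ exactly when the instruction tests $x_i$ and either the role is $(i,+1)$ and $x_i>0$, or the role is $(i,-1)$ and $x_i=0$. Thus a bet is cashed only at the lie.
\item After cashing she keeps only the top $k$ digits of the stack.
\end{itemize}
In all other rounds she plays $(0,0)$, and after the lie she leaves the stack unchanged until the simulation ends.
This strategy is pure and has finite memory.

\para{Full populations.}
Fix a reachable pair and an action sequence with infinitely many calls, and suppose that $\top$ has probability~$0$.
Say that the set of pairs possible at some time is \emph{$(r,h)$-full} if every word of $D^h$ is the stack of some pair in the set with role $r$.

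As no path leads to $\top$, every call is followed by a toss, which may have any outcome.
So at the visit to $\hub$ that follows the $k$-th call, the set is $(\live,k)$-full.
We claim that a simulation preserves this property.

In the first round, the stacks whose top is $b$ survive and are popped.
The set is then $(r,T)$-full for each of the four bets $r$.
While the declarations are true, the set remains $((i,\varepsilon),T+\varepsilon x_i)$-full for all $i$ and $\varepsilon$.
Indeed, a toss extends every stack by every digit, a match keeps and pops the stacks whose top is $b$, and $T+\varepsilon x_i$ never becomes negative.

The simulation returns to $\hub$, since more calls follow.
The true run ends in $\rej$, so there is a lie, say about $x_i$.
\begin{itemize}
\item If player~2 declares zero while $x_i>0$, the bets $(i,+1)$ are cashed with stacks of height $T+x_i\ge k$.
\item If he declares positive while $x_i=0$, the bets $(i,-1)$ are tossed and cashed with stacks of height $T+1=k$.
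\end{itemize}
In both cases the set becomes $(\live,k)$-full, and it stays so until $\hub$.
This proves the claim.

Hence a $\live$ pair is possible at the $(k+1)$-st call, and it moves to $\top$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:perfect}
For pure finite-memory strategies, almost-sure winning is undecidable for co-B\"uchi objectives and positive winning is undecidable for safety objectives.
This holds even if player~1 has perfect observation and player~2 is blind.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:pure} we may assume that player~2 is pure, so he plays an ultimately periodic sequence.
If $\K$ accepts, part~1 of Lemma~\ref{lem:perfect} shows that no strategy is almost-sure winning in $G_\K$.
If $\K$ rejects, take $\sigma$ from part~2.
Against a sequence with finitely many calls, $\reset$ is visited finitely often.
Against a sequence with infinitely many calls, $\top$ is reachable from every reachable configuration of the finite Markov chain, so it is reached almost surely.
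Thus $\sigma$ is almost-sure winning.

For safety, let the play move from $\reset$ to a new absorbing state $\bot$ with probability $1/2$, and ask player~1 to avoid $\bot$.
If $\K$ accepts, the sequence from part~1 leads to $\bot$ almost surely.
If $\K$ rejects, take $\sigma$ from part~2.
Against a sequence with $j<\infty$ calls, $\bot$ is avoided with probability at least $2^{-j}$.
Against any other sequence, $\top$ is reached with positive probability.
\end{proof}

\begin{remark}[Unrestricted memory]
Part~1 uses finite memory only to obtain a periodic sequence.
For an arbitrary pure $\sigma$, apply the weight argument to the finitely many histories that are possible after each call.
Hence positive safety is undecidable in these games with unrestricted memory too.
For the same reason, if the random choices are given to a third player who helps player~1, the three-player problem of~\cite{CD14} is undecidable for co-B\"uchi objectives when player~1 has perfect observation.
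\end{remark}

\section{Two-sided Games}\label{sec:two}

If player~1 also has partial observation, undecidability extends to reachability objectives and to randomized strategies.
The two reductions share an arena.

\subsection{The arena}

\para{Codes.}
Let $\Gamma$ be the set of triples of a location of $\K$ and two bits.
Let $n\ge1$ and $x_1,x_2\le n$.
The \emph{code of length $n$} of the machine configuration $(\ell,x_1,x_2)$ is the word in $\Gamma^n$ whose $j$-th letter is $(\ell,[j\le x_1],[j\le x_2])$.
We use the following sets:
\begin{itemize}
\item $\Init$, the codes of the initial configuration;
\item $\Acc$, the codes with location $\acc$;
\item $\Full$, the codes in which some counter equals the length;
\item $\Step$, the pairs $(u_1,u_2)$ of distinct codes of equal length such that $u_2$ encodes the successor of the configuration of $u_1$.
\end{itemize}
These sets are effectively regular, with $\Step$ read over $\Gamma\times\Gamma$.
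The set $\Init$ is disjoint from $\Acc\cup\Full$.

\para{Trials.}
Player~1 has the actions $0$ and $1$, and player~2 has the actions $(\Gamma\times\Gamma)\cup\{\#\}$.
A play is a sequence of \emph{trials}.
A trial is entered from a \emph{start state}, where the actions are ignored and a \emph{role} $x$ is drawn uniformly at random.
Player~2 then spells two words $u_1,u_2$, one pair of letters per round, and closes the trial with $\#$.
The state stores the role, the last letters, and the states of deterministic automata for the sets above.

In role $x\in\{1,2\}$, player~1 observes the letters of $u_x$ and nothing else.
In particular she cannot tell these two roles apart.
Her action in the round of $\#$ is her \emph{answer}.
The play then moves to an absorbing state $\top$ or to a start state.
All start states give player~1 the same observation.
Player~2 observes nothing during a trial.

\subsection{Pure strategies and reachability}

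The game $R_\K$ has target $\top$ and three roles: $1$, $2$ and \emph{clock}.
In the clock role, player~1 receives a fixed special observation in every round.
The play moves to $\top$ if she plays $1$ while player~2 plays a pair of letters, or if she plays $0$ while he plays $\#$.
In roles $1$ and $2$, the play moves to $\top$ on $\#$ exactly in the following cases:
\begin{enumerate}
\item[(a)] $u_1=u_2\in\Init$ and the answer is $1$;
\item[(b)] $u_1=u_2\in\Acc\cup\Full$ and the answer is $0$;
\item[(c)] $(u_1,u_2)\in\Step$, and the answer is $0$ in role~$1$ or $1$ in role~$2$;
\item[(d)] the words are nonempty and have none of these three forms.
\end{enumerate}
In addition, after each pair of letters that does not lead to $\top$, the trial is aborted with probability $1/2$ and the play moves to a start state.
On entering a start state, player~2 observes the role of the trial that has just ended.

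\begin{lemma}\label{lem:reach}
The following hold in $R_\K$.
\begin{enumerate}
\item If $\K$ accepts, then against every pure $\sigma$, player~2 has a pure strategy under which $\top$ is never reached. It has finite memory if $\sigma$ does.
\item If $\K$ rejects, then player~1 has a pure finite-memory strategy that reaches $\top$ almost surely against every strategy of player~2.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
At the end of a trial, player~2 knows its role and his own actions, so he knows what player~1 has observed.
By running $\sigma$ under the three possible roles in parallel, he knows her memory $m$ at every start state.
It suffices to give, for each $m$, a way to play one trial that never leads to $\top$.

Let $n$ be the number of zeros that $\sigma$ plays from $m$ in the clock role before its first~$1$, if the trial goes on.
If $n=\infty$, he plays a fixed pair of letters until the trial is aborted.
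If $n=0$, he plays $\#$ at once.
Neither choice leads to $\top$ in any role.

Otherwise he spells words of length $n$ and then $\#$, which is safe in the clock role.
For $u\in\Gamma^n$, let $g(u)$ be her answer from $m$ after being shown $u$.
Let $c_0,\dots,c_k$ be the codes of length $n$ of the run of $\K$, up to the first one in $\Acc\cup\Full$.
Such a code exists because $\K$ accepts and counters change by at most one.
If $g(c_0)=0$, he spells $(c_0,c_0)$.
If $g(c_k)=1$, he spells $(c_k,c_k)$.
In the remaining case there is $j$ with $g(c_j)=1$ and $g(c_{j+1})=0$, and he spells $(c_j,c_{j+1})$.
None of (a)--(d) then applies.
\end{proof}

\begin{proof}[Proof of part 2]
Let $n$ exceed all counter values of the run, and let $I$ be the set of codes of length $n$ of its configurations.
In the clock role, player~1 plays $n$ zeros and then~$1$.
In the other roles she plays $1$ iff the word shown so far is in $I$.

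Until a trial ends, the actions of player~2 are independent of its role.
If they are not $n$ pairs of letters followed by $\#$, then the clock role leads to $\top$ within $n+1$ rounds, unless the trial is aborted first.
If they are, then role $1$ or role $2$ does so.
Indeed, $I$ contains the word of $\Init$ of length $n$, it is disjoint from $\Acc\cup\Full$, and $(u_1,u_2)\in\Step$ implies $u_1\notin I$ or $u_2\in I$.
So, whatever the past, each trial reaches $\top$ with probability at least $2^{-n}/3$.
Each trial ends almost surely, and the claim follows.
\end{proof}

Lemma~\ref{lem:reach} gives the following theorem.

\begin{theorem}\label{thm:reach}
For pure strategies in two-sided games, almost-sure and positive winning are undecidable for reachability objectives.
This holds whether or not either player is restricted to finite memory.
\end{theorem}

\begin{remark}[Action-invisible strategies]
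An action-invisible strategy maps observation sequences to distributions on actions, and does not learn which action was drawn.
Almost-sure reachability for pure strategies reduces in polynomial time to almost-sure reachability for action-invisible randomized strategies~\cite{CD12}.
So the latter problem is undecidable as well.
\end{remark}

\subsection{Randomized strategies and co-B\"uchi objectives}

A randomizing player wins $R_\K$ by guessing, so we need a different game.
The game $C_\K$ has only the roles $1$ and $2$, trials are never aborted, and player~2 is blind.
There are two start states: the initial state and a state $\bad$.
Player~1 cannot distinguish them, and her objective is to visit $\bad$ finitely often.
On $\#$ the play moves as follows:
\begin{enumerate}
\item[(a)] if $u_1=u_2\in\Init$ and the answer is $0$, to $\bad$;
\item[(b)] if $u_1=u_2\in\Acc$ and the answer is $1$, to $\bad$;
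\item[(c)] if $(u_1,u_2)\in\Step$ and the answer is $1$, to $\bad$ in role~$1$ and to $\top$ in role~$2$;
\item[(d)] otherwise, to the initial state.
\end{enumerate}

\begin{lemma}\label{lem:rand}
The following hold in $C_\K$.
\begin{enumerate}
\item If $\K$ accepts, then player~2 has a finite-memory strategy $\pi$ such that, against every randomized finite-memory $\sigma$, the state $\bad$ is visited infinitely often with positive probability.
\item If $\K$ rejects, then player~1 has a pure finite-memory strategy that wins almost surely against every strategy of player~2.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
Let $c_0,\dots,c_k$ be codes, of one common length, of the configurations of the accepting run.
A \emph{drill} is a trial with the pair $(c_j,c_j)$, where $j\in\{0,\dots,k\}$ is uniformly random.
For $0\le j<k$, \emph{challenge $j$} is a trial with the pair $(c_j,c_{j+1})$.

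The strategy $\pi$ first performs drills, and ends this phase with probability $1/2$ after each one.
It then chooses uniformly, once and for all, one of the $k$ challenges or none.
From then on each trial is a drill or the chosen challenge, with probability $1/2$ each.
If no challenge was chosen, every trial is a drill.

Fix $\sigma$.
Draw an edge $m\to m'$ between memory values if a trial that begins with memory $m$ and shows some $c_j$ can end at a start state with memory $m'$.
Player~1 sees neither the role nor which start state is entered.
So every drill, and every challenge that avoids $\top$, moves her memory along an edge.
Moreover, drills can follow every edge and never lead to $\top$.
With positive probability, the first phase therefore ends with her memory in some bottom strongly connected component $X$ of this graph.

Let $J$ be the set of indices $j$ such that, from some $m\in X$, she answers $1$ to $c_j$ with positive probability.
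There are two cases.
\begin{itemize}
\item If $0\notin J$ or $k\in J$, suppose that $\pi$ chooses no challenge. From some $m\in X$ a drill leads to $\bad$ with positive probability, by (a) or (b).
\item Otherwise there is $j<k$ with $j\in J$ and $j+1\notin J$. Suppose that $\pi$ chooses challenge $j$. From $X$ it never leads to $\top$, because $j+1\notin J$. From some $m\in X$ it leads to $\bad$ with positive probability, because $j\in J$.
\end{itemize}
The required choice has positive probability.
After it, the play avoids $\top$, her memory at start states stays in $X$, and $\bad$ remains reachable because drills connect all of $X$.
The Markov chain is finite, so $\bad$ is then visited infinitely often almost surely.
\end{proof}

\begin{proof}[Proof of part 2]
Let $I$ be the set of all codes, of all lengths, of the finitely many configurations of the run.
It is regular, contains $\Init$, is disjoint from $\Acc$, and is closed under $\Step$.
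Player~1 answers $1$ iff the word shown is in $I$.

A trial can then lead to $\bad$ only if $(u_1,u_2)\in\Step$, $u_1\in I$, and the role is~$1$.
For such a pair we have $u_2\in I$, so role~$2$ leads to $\top$.
The role is uniform and independent of the pair.
Hence, for every $t$, the $t$-th trial ends in $\bad$ with at most the probability that it ends in $\top$.
At most one trial ends in $\top$, so the expected number of visits to $\bad$ is at most~$1$.
\end{proof}

\begin{theorem}\label{thm:rand}
For randomized finite-memory strategies in two-sided games, almost-sure winning is undecidable for co-B\"uchi objectives and positive winning is undecidable for B\"uchi objectives.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:rand}.
For the second, exchange the players in $C_\K$ and take the objective of visiting $\bad$ infinitely often.
The blind player has a positive winning strategy if $\K$ accepts, by part~1, and has none if $\K$ rejects, by part~2.
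\end{proof}

\begin{corollary}
For each problem in Theorems~\ref{thm:perfect}, \ref{thm:reach} and~\ref{thm:rand}, no computable function of the game bounds the memory needed by a winning strategy.
\end{corollary}

\begin{proof}
Fixing a finite-memory strategy of player~1 gives a POMDP for player~2.
Almost-sure and positive winning with finite memory are decidable for POMDPs with parity objectives~\cite{CCT13}, so we can check whether the strategy wins.
Only the supports of its distributions matter, so there are finitely many strategies of each size to check.
A computable bound would therefore give an algorithm.
\end{proof}

\section{Solving Almost-sure Winning for Randomized Strategies}\label{sec:algo}

We return to games where player~1 has perfect observation, and now allow her to randomize.
She can then enlarge the population of Section~\ref{sec:perfect} at will, and the problem becomes decidable.
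We first give the algorithm, then prove it correct, and finally bound its cost.

\subsection{The algorithm}

We assume that $\obs_2$ depends only on the new state.
This can be arranged by storing the last action of player~1 in the state.
The \emph{width} $\kappa$ of the game is the largest number of states that share an observation of player~2.
The algorithm computes a set $\Win(G)$ by recursion on the largest priority $d$.
It maintains a candidate set $W\subseteq S$, and the following notions depend on $W$.

\para{Safe actions and beliefs.}
An action $a$ is \emph{safe} at $s\in W$ if $\delta(s,a,b)$ is supported in $W$ for all $b\in A_2$.
A \emph{belief} is a nonempty subset of $W$ whose states share one observation of player~2.
For a belief $B$, an action $b$ and an observation $o$, let
\[
\post(B,b,o)=\{t\mid \obs_2(t)=o \text{ and } \delta(s,a,b)(t)>0 \text{ for some } s\in B \text{ and some } a \text{ safe at } s\}.
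\]
Given a family $\Z$ of beliefs, the action $b$ is \emph{$\Z$-allowed} at $B$ if $\post(B,b,o)\notin\Z$ for all $o$.

\para{The subgame.}
Let $\Z$ contain all beliefs that include a state of priority~$0$.
The game $H(\Z)$ has absorbing states $\top$ and $\bot$, of priorities $0$ and $1$.
It also has a state $(s,B)$, of priority $p(s)-2$, for every belief $B\notin\Z$ and every $s\in B$ with $p(s)\ge2$.
From $(s,B)$, under actions $a$ and $b$, the first applicable rule is used:
\begin{enumerate}
\item if $a$ is not safe at $s$, go to $\bot$;
\item if $b$ is not $\Z$-allowed at $B$, go to $\top$;
\item draw $t$ from $\delta(s,a,b)$, and go to $(t,\post(B,b,\obs_2(t)))$ if $p(t)\ge2$, and to $\bot$ otherwise.
\end{enumerate}
Player~1 has perfect observation.
Player~2 observes $B$ in the state $(s,B)$, and recognizes $\top$ and $\bot$.
The width of $H(\Z)$ is at most $\kappa$.
If $d\ge2$, its largest priority is less than $d$.
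If $d\le1$, it has no state $(s,B)$, and no recursive call is needed below.

\para{Ranking the beliefs.}
Let $\Z_0$ be the family of beliefs that include a state of priority~$0$, and write $H_i=H(\Z_i)$.
The family $\Z_{i+1}$ consists of $\Z_i$ together with every belief $B\notin\Z_i$ such that
\begin{enumerate}
\item[(A)] no action is $\Z_i$-allowed at $B$, or
\item[(B)] $(s,B)\in\Win(H_i)$ for some $s\in B$ with $p(s)\ge2$.
\end{enumerate}
This increasing sequence stabilizes at a family $\Z_\infty$.

\para{The main loop.}
Start with $W=S$ and repeat the following.
If some state of $W$ has no safe action, remove it.
Otherwise compute $\Z_\infty$, and if some $s\in W$ has $\{s\}\notin\Z_\infty$, remove it.
When neither rule applies, return $\Win(G)=W$.

\subsection{Correctness and complexity}

\begin{lemma}\label{lem:algo}
Let player~1 have perfect observation in $G$.
\begin{enumerate}
\item From every $s\in\Win(G)$, player~1 has a finite-memory almost-sure winning strategy.
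\item Player~2 has a finite-memory strategy $\pi_G$ such that $\Pr_s^{\sigma,\pi_G}(\Parity(p))<1$ for all $s\notin\Win(G)$ and all finite-memory $\sigma$.
\end{enumerate}
\end{lemma}

We prove both parts by induction on $d$.
When $d\ge2$ we may thus use the lemma for the subgames.

\begin{proof}[Proof of part 1]
Let $W=\Win(G)$.
Every state of $W$ has a safe action, and every singleton of $W$ is in $\Z_\infty$.
For each $i$ up to stabilization and each $(s,B)\in\Win(H_i)$, fix a finite-memory almost-sure winning strategy $\tau_{i,s,B}$ from $(s,B)$ in $H_i$.

\para{The strategy.}
A \emph{fresh draw} at a state $s$ selects uniformly one of the following options.
\begin{itemize}
\item A safe action at $s$. Player~1 plays it and makes a fresh draw at the next state.
\item A \emph{commitment} $(i,B)$ with $(s,B)\in\Win(H_i)$. Player~1 simulates $H_i$ from $(s,B)$ and follows $\tau_{i,s,B}$. She can update the belief because she sees the actions of player~2 and the states. When he plays an action that is not $\Z_i$-allowed, the commitment ends and she makes a fresh draw at the next state.
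\end{itemize}
The strategy $\sigma$ begins with a fresh draw.
By the restart property, $\bot$ is unreachable under $\tau_{i,s,B}$.
So the simulation is well defined, all actions of $\sigma$ are safe, and the play stays in $W$.

Fix a finite-memory strategy $\pi$ of player~2 and a reachable recurrent class $C$.
We show that $C$ is even.

\para{Classes without fresh draws.}
If no transition in $C$ involves a fresh draw, then the play in $C$ stays in one commitment forever.
It mirrors a play of $H_i$ that avoids $\top$ and $\bot$.
In that play, player~1 follows $\tau_{i,s,B}$ from a reachable pair, and player~2 follows $\pi$, reading his observations off the beliefs.
By the restart property this play is almost surely winning.
Its priorities are those of $C$ minus~$2$, so $C$ is even.

\para{Classes with fresh draws.}
Suppose that $C$ involves a fresh draw.
We show that it contains a state of priority~$0$.
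Assume that it does not.

For a memory value $q$ of $\pi$, let $F(q)$ be the set of states $s$ such that some transition in $C$ enters $s$, with memory $q$ for player~2 and with a fresh draw.
Every option of that draw leads to a configuration of $C$.
In particular, player~1 may play any safe action and then draw again.
Hence, for every belief $B$, every $o$, and every $q'$ in the support of $\upd(q,o)$,
\begin{equation}\label{eq:closure}
B\subseteq F(q)\quad\Longrightarrow\quad \post(B,\act(q),o)\subseteq F(q').
\end{equation}

Some $F(q)$ is nonempty, and all singletons are in $\Z_\infty$.
So there is a least $j$ such that some belief $B\in\Z_j$ is included in some $F(q)$.
Fix such $B$ and $q$.
As $C$ has no state of priority~$0$, we have $j=i+1$ for some $i\ge0$.
By minimality of $j$ and \eqref{eq:closure}, for all beliefs $B'$ and memory values $q'$,
\begin{equation}\label{eq:allowed}
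B'\subseteq F(q')\quad\Longrightarrow\quad \act(q')\text{ is $\Z_i$-allowed at }B'.
\end{equation}
In particular $B$ entered $\Z_{i+1}$ by rule (B), so $(s,B)\in\Win(H_i)$ for some $s\in B$.

Since $s\in F(q)$, the class $C$ contains a configuration where the commitment $(i,B)$ starts at $s$ and player~2 has memory $q$.
On every path from it, \eqref{eq:closure} shows that the simulated belief $B'$ and the memory $q'$ satisfy $B'\subseteq F(q')$.
By \eqref{eq:allowed} the commitment never ends.
So no fresh draw is reachable from this configuration, which contradicts the strong connectivity of $C$.
\end{proof}

\begin{proof}[Proof of part 2]
We build $\pi_G$ from a finite family $\Pi$ of strategies.

\para{The strategy.}
Consider a pass of the main loop in which $\Z=\Z_\infty$ is computed, and let $H=H(\Z)$.
Since $\Z$ is a fixpoint, every belief $B\notin\Z$ has three properties:
it includes no state of priority~$0$, some action is $\Z$-allowed at it, and no state $(s,B)$ is in $\Win(H)$.
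For each such pass and each $B\notin\Z$, we put two strategies in $\Pi$.
Both maintain a belief, starting from $B$ and updating it by $\post$.
\begin{itemize}
\item The strategy $\pi_B$ draws uniformly among the actions that are $\Z$-allowed at the current belief.
\item The strategy $\widehat\pi_B$, present only if $d\ge2$, follows $\pi_H$ and feeds it the successive beliefs as observations.
\end{itemize}
If the maintained set becomes empty, or an action that is not allowed is played, they continue with a fixed action.

The strategy $\pi_G$ starts by playing uniformly at random.
Before each round of this phase, with probability $1/2$, it switches forever to a uniformly chosen member of $\Pi$.

Suppose that $\Pr_s^{\sigma,\pi_G}(\Parity(p))=1$.
The first phase can lead to any pair reachable under $\sigma$, and then start any member of $\Pi$.
Hence:
\begin{quote}
$(*)$ for every pair $(t,m)$ reachable under $\sigma$ from $s$, the strategy $\sigma[m]$ wins with probability~$1$ from $t$ against every member of $\Pi$.
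\end{quote}
We show that the main loop never removes the state of a reachable pair.
This gives $s\in\Win(G)$, as required.

\para{No reachable state is removed.}
Assume that all reachable states lie in the current set $W$.
Then $\sigma$ plays a safe action at every reachable pair, so the first rule removes no reachable state.
Suppose that the second rule removes $t$, where $(t,m)$ is reachable.
Then $\{t\}\notin\Z$, where $\Z$ and $H$ are those of the current pass.

Let $\sigma[m]$ play from $t$ against $\pi_{\{t\}}$.
The maintained belief always contains the current state and stays outside $\Z$.
So priority~$0$ is never visited.
Let $C$ be a reachable recurrent class.
It is even by $(*)$, so all its priorities are at least~$2$, and $d\ge2$.

Choose a configuration of $C$, with state $t'$, memory $m'$ for player~1, and belief $B$.
The pair $(t',m')$ is reachable under $\sigma$.
The strategy $\pi_{\{t\}}$ draws every allowed action with positive probability.
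So every path from $(t',m',B)$ on which player~1 follows $\sigma$ and player~2 plays allowed actions visits only states that occur in $C$.

Now let player~1 follow $\sigma[m']$ in $H$ from $(t',B)$, ignoring the beliefs.
Her actions are safe and no priority below~$2$ is met, so $\bot$ is unreachable.
Since $(t',B)\notin\Win(H)$, the induction hypothesis says that $\pi_H$ makes her lose with positive probability.
The losing plays avoid both $\top$ and $\bot$.
They therefore correspond, with the same probabilities, to plays of $G$ from $t'$ under $\sigma[m']$ and $\widehat\pi_B$.
These plays violate $\Parity(p)$, which contradicts $(*)$.
\end{proof}

\begin{theorem}\label{thm:exptime}
For parity games in which player~1 has perfect observation, almost-sure winning with randomized finite-memory strategies is EXPTIME-complete.
From every state, either player~1 has an almost-sure winning strategy, or player~2 has a strategy that violates the objective with positive probability against all her finite-memory strategies.
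For $n$ states, width $\kappa$, and largest priority $d\ge1$, the running time and the memory of both strategies are at most
\[
n^{O(d)}\cdot 2^{O(\kappa d^2)}\cdot(|A_1|\,|A_2|)^{O(1)}.
\]
\end{theorem}

\begin{proof}
The dichotomy is Lemma~\ref{lem:algo}.
A game with $n$ states and width $\kappa$ has at most $n2^\kappa$ beliefs.
Its subgames have at most $n2^{\kappa+2}$ states, the same actions, and width at most $\kappa$.
The recursion has depth at most $d/2$, so every game in it has at most $N=n2^{(\kappa+2)d}$ states.

Each call makes at most $N+1$ passes, each with at most $N2^\kappa+1$ recursive calls.
The rest of its work is polynomial in $N$ and in the number of actions.
The total time is thus $N^{O(d)}(|A_1|\,|A_2|)^{O(1)}$.
In both strategy constructions, each level multiplies the memory by $N^{O(1)}$ and adds $N^{O(1)}(|A_1|+|A_2|)$ values, which gives the same bound.
We have $\kappa\le n$, and $d\le n$ after renumbering the priorities, so the bound is a single exponential.

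For hardness, let player~1 have only one action.
The problem is then the complement of positive winning with finite memory in a POMDP with a parity objective, which is EXPTIME-complete~\cite{CCT13}.
\end{proof}

The dichotomy also extends the positive-winning result of~\cite{CDNV14} to strategies with private random memory.

\begin{corollary}
For parity games in which player~2 has perfect observation, positive winning with randomized finite-memory strategies is EXPTIME-complete, and exponential memory suffices.
\end{corollary}

\begin{proof}
Exchange the players and add one to every priority.
By Theorem~\ref{thm:exptime}, the partially informed player has a positive winning strategy exactly when the perfectly informed player has no almost-sure winning strategy for the complementary objective.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{dAH00} L.~de Alfaro and T.~A. Henzinger. Concurrent omega-regular games. In \emph{LICS}, 2000.

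\bibitem{BBG08} C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er. On decision problems for probabilistic B\"uchi automata. In \emph{FoSSaCS}, 2008.

\bibitem{BDGGG19} N.~Bertrand, M.~Dewaskar, B.~Genest, H.~Gimbert, and A.~A. Godbole. Controlling a population. \emph{Log. Methods Comput. Sci.}, 15(3), 2019.

\bibitem{BGG17} N.~Bertrand, B.~Genest, and H.~Gimbert. Qualitative determinacy and decidability of stochastic games with signals. \emph{J. ACM}, 64(5), 2017.

\bibitem{BJNT00} A.~Bouajjani, B.~Jonsson, M.~Nilsson, and T.~Touili. Regular model checking. In \emph{CAV}, 2000.

\bibitem{CLS18} A.~Carayol, C.~L\"oding, and O.~Serre. Pure strategies in imperfect information stochastic games. \emph{Fundam. Inform.}, 160(4), 2018. arXiv:1506.09140.

\bibitem{CCT13} K.~Chatterjee, M.~Chmel\'ik, and M.~Tracol. What is decidable about partially observable Markov decision processes with omega-regular objectives. In \emph{CSL}, 2013.

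\bibitem{CD12} K.~Chatterjee and L.~Doyen. Partial-observation stochastic games: How to win when belief fails. \emph{ACM Trans. Comput. Log.}, 15(2), 2014. arXiv:1107.2141.

\bibitem{CD14} K.~Chatterjee and L.~Doyen. Games with a weak adversary. In \emph{ICALP}, 2014. arXiv:1404.5453.

\bibitem{CDNV14} K.~Chatterjee, L.~Doyen, S.~Nain, and M.~Y. Vardi. The complexity of partial-observation stochastic parity games with finite-memory strategies. In \emph{FoSSaCS}, 2014. arXiv:1401.3289.

\bibitem{DDGRT10} A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk. Energy and mean-payoff games with imperfect information. In \emph{CSL}, 2010.

\bibitem{HIK26} E.~Hazard, O.~Idir, and D.~Kuperberg. Explorable parity automata. \emph{Log. Methods Comput. Sci.}, 22(4), 2026. arXiv:2410.23187.

\bibitem{LRAZK26} D.~Latha, D.~Reji, S.~Akshay, D.~\v{Z}ikeli\'c, and S.~Krishna. Solving robust POMDPs with omega-regular objectives via partially observable stochastic games. arXiv:2608.24986, 2026.

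\bibitem{MR22} J.~C.~A. Main and M.~Randour. Different strokes in randomised strategies: Revisiting Kuhn's theorem under finite-memory assumptions. In \emph{CONCUR}, 2022. arXiv:2201.10825.

\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{NV13} S.~Nain and M.~Y. Vardi. Solving partial-information stochastic parity games. In \emph{LICS}, 2013.

\bibitem{PR79} G.~L. Peterson and J.~H. Reif. Multiple-person alternation. In \emph{FOCS}, 1979.

\bibitem{PR90} A.~Pnueli and R.~Rosner. Distributed reactive systems are hard to synthesize. In \emph{FOCS}, 1990.

\bibitem{Reif84} J.~H. Reif. The complexity of two-player games of incomplete information. \emph{J. Comput. Syst. Sci.}, 29(2), 1984.

\bibitem{Rog67} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.}, 200(1--2), 1998.

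\end{thebibliography}

\end{document}
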